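\documentclass[aps,prb]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Level-Crossing Dips of the Electric-Dipole Echo in Glasses in a Magnetic Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the orientation-averaged two-pulse echo from tunneling systems carrying a quadrupolar nucleus of arbitrary spin. The calculation covers the fields and delays at which perturbation theory in the tunneling-quadrupole coupling fails, however weak the coupling is. We show that, before reaching its high-field value, the average echo passes through a finite series of logarithmic dips located at the crossings of the nuclear levels. We find the exact weights of the dips, with a remainder bounded uniformly in the field and the delay. We also find a closed-form term which cancels the divergence of the perturbative average level and makes it asymptotically exact through every dip. If tunneling rotates the electric field gradient, each dip has a split bottom and its mean weight has a universal lower bound. At a dip, the echo from many independent nuclei decays as a power of the delay.
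\end{abstract}

\maketitle

\section{INTRODUCTION}

Experiments have shown that the polarization echo of many insulating glasses is sensitive to weak magnetic fields~\cite{LESH}. W\"urger, Fleischmann and Enss traced the effect to nuclear quadrupoles moving with the two-level systems (TLS)~\cite{WFE,W}, and the isotope effect in glycerol confirmed this~\cite{NFHE}. For a nucleus of spin $J$, with $N=2J+1$ levels, Parshin~\cite{P} obtained the normalized echo amplitude
\begin{equation}
P\simeq 1-\frac{64}{N}\sum_{n<m}|b_{nm}|^2\sin^4\frac{\varepsilon_{nm}\tau}{2},
\qquad b_{nm}=\frac{V_{nm}}{\varepsilon_{nm}} .
\label{parshin}
\end{equation}
Here $\tau$ is the delay, $\varepsilon_{nm}$ are the nuclear level spacings, $V$ is the TLS-quadrupole coupling, and $\hbar=1$. He concluded that the average echo grows and saturates in high fields. Shumilin and Parshin~\cite{SP} studied Eq.~(\ref{parshin}) numerically and in the limits of high field, weak field and small quadrupole splitting. They noted that its average was not available in general form even for $J=1$.

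Our aim is a theory that also holds for comparable Zeeman and quadrupole energies and for arbitrarily long delays. In this range some $\varepsilon_{nm}$ vanish for special field vectors. Since a glass contains all orientations, the average level predicted by Eq.~(\ref{parshin}) then diverges. We determine the singular part of the orientation average for any spin, keeping the mixing of the crossing levels to all orders. The main results are Eq.~(\ref{main1}) for the echo at a given delay and Eqs.~(\ref{main2}), (\ref{K}) for its average level.

The crossings themselves are known from molecular magnetism as diabolical points. Ke\c{c}ecio\u{g}lu and Garg~\cite{KG} found their positions and multiplicities, Bruno~\cite{B} their topological sum rules, and Ghassemi Tabrizi~\cite{GT} the two conserved projectors that we use below. It is also known that the sensitivity of an eigenstate to a perturbation, integrated over a plane through a conical point, diverges logarithmically (see, e.g., Ref.~\cite{A}). To our knowledge the resulting dips of the echo, their weights and their nonperturbative form have not been derived before.

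\section{ECHO BEYOND PERTURBATION THEORY}

In this section we specify the model and express the echo near a crossing as a sum over pairs of close levels.

\subsection{Basic Formulas}

We use the model of Ref.~\cite{P}. The pulses are short, the nuclear levels are equally populated, and the TLS energy $E$ is so large that the nucleus cannot flip the TLS. In the upper and lower TLS states the nuclear Hamiltonians are
\begin{equation}
{\cal H}_\pm={\cal H}_0\pm V,\qquad {\cal H}_0=Q-{\bf h}\cdot{\bf J},\qquad
{\bf h}=\gamma{\bf H}=h{\bf n},\quad |{\bf n}|=1 .
\label{model}
\end{equation}
Here $Q$ is the mean of the quadrupole Hamiltonians in the two wells. The coupling $V$ is half their difference multiplied by $\Delta/E$, where $\Delta$ is the TLS asymmetry. With exact levels and overlaps, the diagram rules of Ref.~\cite{P} give the trace formula of Mims~\cite{M},
\begin{equation}
P=\frac1N\,{\rm Tr}\,\big(U_-^\dagger U_+^\dagger U_-U_+\big),\qquad
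U_\pm=e^{-i{\cal H}_\pm\tau} .
\label{trace}
\end{equation}
We define the average level $\overline P$ as the unmodulated part of this expression,
$\overline P=N^{-1}\sum_{ij}|\langle i_+|j_-\rangle|^4$, where $|i_\pm\rangle$ are the eigenstates of ${\cal H}_\pm$. It equals the average over $\tau$ unless a transition frequency of ${\cal H}_+$ coincides with one of ${\cal H}_-$. In terms of the Frobenius norm and the projectors $p_i^\pm=|i_\pm\rangle\langle i_\pm|$,
\begin{equation}
1-{\rm Re}\,P=\frac{1}{2N}\big\|[U_+,U_-]\big\|_F^2,\qquad
1-\overline P=\frac{1}{2N}\sum_{ij}\big\|[p_i^+,p_j^-]\big\|_F^2 .
\label{norms}
\end{equation}
Time reversal gives $P(-{\bf h})=P({\bf h})^*$, so the average $\langle P\rangle$ over directions ${\bf n}$ is real. We shall calculate the deficits
\begin{equation}
D(h,\tau)=1-\langle P\rangle,\qquad \overline D(h)=1-\langle\overline P\rangle .
\end{equation}

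The operator norm $v=\|V\|$ is assumed small compared with the quadrupole constant $k$ of Eq.~(\ref{Q}) below. In intermediate estimates we put $k=1$. The constants $C$, $c$ and those in $O(\cdots)$ may depend on $J$, on the asymmetry of $Q$, and on the numbers $\kappa$ and $h_0$ introduced later. They never depend on $h$, $\tau$ or $V$. By $\Lambda$ we denote a sufficiently large constant of the same kind.

If all spacings of ${\cal H}_0$ exceed some $g\ge\Lambda v$, the eigenstates of ${\cal H}_+$ and ${\cal H}_-$ differ by $O(v/g)$. Their off-diagonal overlaps have modulus $2|b_{nm}|+O(v^2/g^2)$. Equation~(\ref{norms}) then gives, for every $\tau$,
\begin{equation}
1-{\rm Re}\,P=O\Big(\frac{v^2}{g^2}\Big),\qquad
1-\overline P=f_0+O\Big(\frac{v^3}{g^3}\Big),\qquad
f_0\equiv\frac{16}{N}\sum_{n<m}|b_{nm}|^2 .
\label{gapped}
\end{equation}
Averaging Eq.~(\ref{parshin}) over $\tau$ would give $24$ in place of $16$. That equation identifies the spacings of ${\cal H}_+$ and ${\cal H}_-$, which is justified for $v\tau\ll1$.

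\subsection{Pairs of Close Levels}

Consider first just two nuclear levels, with ${\cal H}_\pm={\rm const}+{\bf d}_\pm\cdot\boldsymbol\sigma/2$. Let $\varepsilon_\pm=|{\bf d}_\pm|$, and let $\Theta$ be the angle between ${\bf d}_+$ and ${\bf d}_-$. The algebra of Pauli matrices gives $\|[U_+,U_-]\|_F^2=2F$ and $\sum_{ij}\|[p_i^+,p_j^-]\|_F^2=2\sin^2\Theta$, where
\begin{equation}
F=4\sin^2\Theta\,\sin^2\frac{\varepsilon_+\tau}{2}\,\sin^2\frac{\varepsilon_-\tau}{2}.
\label{F}
\end{equation}

Now let $N$ be arbitrary, and suppose that at a field ${\bf h}_c$ the spectrum of ${\cal H}_0$ consists of singlets and doublets. In a small fixed ball around ${\bf h}_c$ these groups remain separated. For each group we can therefore choose an orthonormal basis analytic in ${\bf h}$ and in the coupling. A doublet is then described by ${\bf d}_\pm={\bf d}({\bf h},\pm V)$, with an analytic function ${\bf d}$.

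The bases for $+V$ and $-V$ differ by a unitary matrix $1+O(v)$. If we identify them, all matrices in Eq.~(\ref{norms}) become block diagonal, while each norm changes by $O(v)$ regardless of $\tau$. Squaring, we obtain
\begin{equation}
1-{\rm Re}\,P=\frac1N\sum F+O\Big(v^2+v\sum\sin\Theta\Big),\qquad
1-\overline P=\frac1N\sum\sin^2\Theta+O\Big(v^2+v\sum\sin\Theta\Big),
\label{pairs}
\end{equation}
where the sums run over the doublets. No smallness of $\Theta$ or of $v\tau$ has been assumed.

\section{CROSSINGS OF THE NUCLEAR LEVELS}

In this section we recall where the levels of ${\cal H}_0$ cross and derive the form of ${\bf d}_\pm$ near a crossing.

\subsection{Positions of the Crossings}

Up to a constant, a nonaxial quadrupole Hamiltonian can be written in its principal axes as
\begin{equation}
Q=k\,(J_1^2\cos^2\phi-J_2^2\sin^2\phi)=\frac k2\,(J_uJ_w+J_wJ_u),\qquad k>0,\quad 0<\phi<\frac\pi2 ,
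\label{Q}
\end{equation}
where $J_u$ and $J_w$ are the spin components along ${\bf u},{\bf w}=(\cos\phi,\pm\sin\phi,0)$. The axial case is treated for deuterons in Sec.~\ref{deut}.

Define the unit vector ${\bf u}'$ by ${\bf w}={\bf u}\cos2\phi+{\bf u}'\sin2\phi$. In the eigenbasis of $J_u$ we choose phases so that $\langle m+1|J_{u'}|m\rangle=t_m>0$; then $\langle m+1|J_3|m\rangle=it_m$. The matrix ${\cal H}_0$ is tridiagonal, with
\begin{equation}
\langle m+1|{\cal H}_0|m\rangle=t_m\big[k(m+\tfrac12)\sin2\phi-{\bf h}\cdot{\bf u}'-ih_3\big].
\label{link}
\end{equation}
Its spectrum is simple unless one of these elements vanishes. The same holds with ${\bf u}$ and ${\bf w}$ interchanged. Hence levels can cross only at
\begin{equation}
{\bf h}_c=k(\alpha{\bf u}+\beta{\bf w}),\qquad
\alpha,\beta\in\{-J+\tfrac12,\,-J+\tfrac32,\,\dots,\,J-\tfrac12\}.
\label{lattice}
\end{equation}
This argument is from Ref.~\cite{KG}, where it is also shown that each point (\ref{lattice}) carries exactly $J+\frac12-\max(|\alpha|,|\beta|)$ doublets.

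In the usual notation $Q=A[3J_z^2-J(J+1)+\eta(J_x^2-J_y^2)]$ with $A>0$, we have $k=(3+\eta)A$ and $\sin^2\phi=2\eta/(3+\eta)$. For either sign of $A$ the crossing fields are
\begin{equation}
h_c=|A|\sqrt{(3+\eta)\big[(3-\eta)p^2+2\eta q^2\big]},\qquad
p+q=2J-1,\ 2J-3,\ \dots,
\label{fields}
\end{equation}
with nonnegative integers $p$ and $q$. For generic $\eta$ there are $J(J+1)$ different nonzero values for integer spin and $J(J+1)-3/4$ for half-integer spin.

\subsection{Slopes of the Crossing Levels}

At a point (\ref{lattice}) exactly one element (\ref{link}) vanishes. Thus ${\cal H}_0$ commutes with the projector $\Pi_u$ on the states with $J_u>\beta$, and likewise with the projector $\Pi_w$ on the states with $J_w>\alpha$~\cite{GT}. Each of the two tridiagonal blocks has a simple spectrum. A doublet therefore consists of one real vector $\psi$ with $m>\beta$ and one real vector $\psi'$ with $m<\beta$. Both projectors have rank one on it.

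We write the projection of a Hermitian operator $O$ on the doublet as ${\rm const}+\vec O\cdot\boldsymbol\sigma/2$. Then $\vec\Pi_u$ and $\vec\Pi_w$ are unit vectors making an angle $2\chi$, where $\cos^2\chi=\langle\psi|\Pi_w|\psi\rangle$. Since $J_u$ commutes with $\Pi_u$,
\begin{equation}
\vec J_u=a_u\vec\Pi_u,\qquad
a_u=\langle\psi|J_u|\psi\rangle-\langle\psi'|J_u|\psi'\rangle\ge1 .
\end{equation}
Similarly $\vec J_w=a_w\vec\Pi_w$. It follows that the part of $\vec J_{u'}$ perpendicular to $\vec\Pi_u$ has length $a_w\sin2\chi/\sin2\phi$.

The operators $J_{u'}$ and $J_3$ connect $\psi$ with $\psi'$ through a single matrix element:
\begin{equation}
\langle\psi|J_{u'}|\psi'\rangle=t_{\beta-1/2}\,\psi_{\beta+1/2}\,\psi'_{\beta-1/2},\qquad
\langle\psi|J_3|\psi'\rangle=i\langle\psi|J_{u'}|\psi'\rangle .
\end{equation}
An eigenvector of an irreducible tridiagonal matrix cannot vanish at an end point, so these elements are nonzero and $0<\chi<\pi/2$. Also, $J_3$ has zero mean in real states. Hence $\vec J_3$ is normal to both $\vec\Pi_u$ and $\vec\Pi_w$, and its length is $a_w\sin2\chi/\sin2\phi$. Interchanging ${\bf u}$ and ${\bf w}$ in this conclusion shows that $a_u=a_w\equiv a$.

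Finally, $J_1=(J_u+J_w)/(2\cos\phi)$ and $J_2=(J_u-J_w)/(2\sin\phi)$, so $\vec J_1,\vec J_2,\vec J_3$ are mutually orthogonal. Taking axes along $-\vec J_i$, we find to first order
\begin{equation}
{\bf d}({\bf h},0)\simeq G({\bf h}-{\bf h}_c),\qquad
G=a\,{\rm diag}(g_1,\,g_2,\,g_1g_2),\qquad
g_1=\frac{\cos\chi}{\cos\phi},\quad g_2=\frac{\sin\chi}{\sin\phi}.
\label{G}
\end{equation}
In particular, $G$ is invertible for every doublet.

The angles $\chi$ can be found without diagonalizing ${\cal H}_0$. Each doublet gives an eigenvalue $\cos^2\chi$ of $\Pi_u\Pi_w\Pi_u$, while the singlets give only $0$ and $1$. Thus the numbers $\cos\chi$ are the singular values, other than $0$ and $1$, of the block $m>\beta$, $m'>\alpha$ of the Wigner matrix $d^J_{mm'}(2\phi)$.

\subsection{Vicinity of a Crossing}

Let ${\bf h}_c=h_c{\bf n}_c\ne0$ and $\delta=h-h_c$. Let ${\bf x}$ be the projection of $h_c{\bf n}$ on the plane perpendicular to ${\bf n}_c$. Then ${\bf h}-{\bf h}_c={\bf x}+\delta\,{\bf n}_c+O(x^2+\delta^2)$. The matrix $G$ maps this plane onto a plane $\Sigma$ with unit normal $\boldsymbol\nu\parallel G^{-1}{\bf n}_c$, and multiplies areas by a factor $S$. We put
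\begin{equation}
{\bf Y}=G({\bf x}+\delta\,{\bf n}_c)={\bf y}+\zeta\boldsymbol\nu,\quad {\bf y}\in\Sigma,\qquad
\zeta=\frac{h-h_c}{|G^{-1}{\bf n}_c|},\qquad S=|G^{-1}{\bf n}_c|\det G .
\label{Y}
\end{equation}
At fixed $h$, the average over directions near ${\bf n}_c$ becomes an integral with the measure
\begin{equation}
\frac{d\Omega}{4\pi}=\frac{d^2y}{4\pi h_c^2S}\,[1+O(Y)] .
\label{measure}
\end{equation}

The coupling enters through the vector ${\bf s}=2\vec V$, of length $s=O(v)$. We denote by $s_\parallel$ the length of its projection on $\Sigma$, and put $s_\perp={\bf s}\cdot\boldsymbol\nu$. Analyticity of ${\bf d}$ gives
\begin{equation}
{\bf d}_\pm={\bf Y}\pm\frac{\bf s}{2}+O(Y^2+v^2),\qquad
{\bf d}_+-{\bf d}_-={\bf s}+O(vY+v^2).
\label{d}
\end{equation}
In a small ball $\varepsilon_+\ge Y/2-Cv$. Since $\sin\Theta\le\min(1,|{\bf d}_+-{\bf d}_-|/\varepsilon_+)$, we obtain
\begin{equation}
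\sin\Theta\le\frac{Cv}{Y+v},\qquad F\le\frac{Cv^2}{(r+\ell)^2},\qquad
r\equiv|{\bf y}|,\quad \ell\equiv\max\big(|h-h_c|,\,v,\,1/\tau\big).
\label{bounds}
\end{equation}
For the second bound we also used $\sin\Theta\,|\sin(\varepsilon_+\tau/2)|\le Cv\tau$.

For half-integer spin the set (\ref{lattice}) contains ${\bf h}_c=0$ as well. By Kramers' theorem ${\bf d}(0,V)=0$ for every $V$. Near this point, therefore, ${\bf d}_+-{\bf d}_-=O(vh)$ while $\varepsilon_+\ge ch$. So $\sin\Theta=O(v)$, and the Kramers doublets contribute only $O(v^2)$ to the deficit.

\section{AVERAGING OVER ORIENTATIONS}

We now average Eqs.~(\ref{pairs}) over ${\bf n}$, first for a given delay and then for the average level. The index $c$ will run over all doublets at all nonzero points (\ref{lattice}).

\subsection{Echo at an Arbitrary Delay}

Outside small fixed balls around the points (\ref{lattice}), all spacings exceed $c(1+h)$. By Eq.~(\ref{gapped}) these directions contribute $O(v^2/(1+h^2))$ to $D$. Inside the balls the error term of Eq.~(\ref{pairs}) is $O(v^2/r)$, and its integral is $O(v^2)$.

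It remains to integrate $F$ over a disc $r\le r_0$, with $r_0$ small and fixed. By Eq.~(\ref{bounds}), the correction to the measure (\ref{measure}) and the region $r\le\Lambda\ell$ both give $O(v^2)$. If $\Lambda\ell\ge r_0$, nothing else is left.

In the ring $\Lambda\ell\le r\le r_0$ the parameter $\lambda=r+\ell/r$ is small, and $\int\lambda^{1/3}dr/r\le C$. Let $\hat{\bf y}={\bf y}/r$, and let $\xi$ be its polar angle measured from the projection of ${\bf s}$. Equations~(\ref{d}) become
\begin{equation}
{\bf d}_\pm=r\,[\hat{\bf y}+O(\lambda)],\qquad {\bf d}_+-{\bf d}_-={\bf s}+O(v\lambda).
\label{ring}
\end{equation}
By analyticity, the same bounds hold for the first two derivatives of the remainders with respect to $\xi$ and $\ln r$. Using $\sin\Theta=|({\bf d}_+-{\bf d}_-)\times{\bf d}_-|/\varepsilon_+\varepsilon_-$, we get
\begin{equation}
F=\frac{W(\xi)+O(v^2\lambda)}{r^2}
\Big[1-\cos\varepsilon_+\tau-\cos\varepsilon_-\tau
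+\tfrac12\cos(\varepsilon_++\varepsilon_-)\tau
+\tfrac12\cos(\varepsilon_+-\varepsilon_-)\tau\Big],
\label{Fring}
\end{equation}
where $W=s_\parallel^2\sin^2\xi+s_\perp^2$. The term $O(v^2\lambda)$ integrates to $O(v^2)$.

The first three cosines oscillate along the radius. Each of their frequencies $\omega$ satisfies $\partial_r\omega\ge1/2$ and $\partial_r^2\omega=O(1/r)$. One integration by parts gives $\int\cos(\omega\tau)\,dr/r=O(1/\ell\tau)=O(1)$. These terms also contribute $O(v^2)$.

The last cosine has the small frequency
\begin{equation}
\omega_0=\varepsilon_+-\varepsilon_-
=({\bf d}_+-{\bf d}_-)\cdot\frac{{\bf d}_++{\bf d}_-}{\varepsilon_++\varepsilon_-}
=s_\parallel\cos\xi+O(v\lambda),
\end{equation}
and this estimate may be differentiated twice in $\xi$. We must show that the remainder can be dropped even when $v\tau$ is large. Put $X=s_\parallel\tau$ and
\begin{equation}
Z(r)=\int_0^{2\pi}W(\xi)\,\big[\cos\omega_0\tau-\cos(X\cos\xi)\big]\,d\xi .
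\end{equation}
We assume that for every doublet
\begin{equation}
|s_\perp|\le\kappa\,s_\parallel
\label{cond}
\end{equation}
with some fixed $\kappa$. For a given form of $V$ this excludes only a nonzero ${\bf s}$ exactly normal to $\Sigma$. If $s_\parallel=0$, then $W=0$ and there is nothing to prove.

Otherwise let $\mu=v\lambda/s_\parallel$. Since $W\le Cs_\parallel^2$, we have $|Z|\le Cs_\parallel^2\min(1,X\mu)$. If $\mu$ is below a small constant, the circle splits into four arcs. On two of them $|\partial_\xi\omega_0|\ge s_\parallel/2$ and we integrate by parts. On the other two $|\partial_\xi^2\omega_0|\ge s_\parallel/2$ and we use van der Corput's lemma~\cite{St}: $|\int We^{i\varphi}d\xi|\le CL^{-1/2}(\max|W|+\int|W'|d\xi)$ whenever $|\varphi''|\ge L$. The phase $X\cos\xi$ is treated in the same way, so $|Z|\le Cs_\parallel^2X^{-1/2}$ for small $\mu$.

Because $\min(X\mu,X^{-1/2})\le\mu^{1/3}$, for all $\mu$ and $X$ we obtain
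\begin{equation}
|Z|\le Cs_\parallel^2\mu^{1/3}\le Cv^2\lambda^{1/3},\qquad \int|Z|\,\frac{dr}{r}=O(v^2).
\end{equation}

What remains of the integral of Eq.~(\ref{Fring}) is $\ln(r_0/\Lambda\ell)$ times $\int W[1+\frac12\cos(X\cos\xi)]\,d\xi$. The angular integral is expressed through the Bessel functions ${\cal J}_0$ and ${\cal J}_1$. Restoring $k$ and writing $\ln_+x=\max(\ln x,0)$, we arrive at the first main result:
\begin{equation}
D(h,\tau)=\sum_c\left\{w_c^\parallel\Big[1+\frac{{\cal J}_1(X_c)}{X_c}\Big]
+w_c^\perp\big[2+{\cal J}_0(X_c)\big]\right\}
\ln_+\frac{k}{\max(|h-h_c|,\,v,\,1/\tau)}
+O\Big(\frac{v^2}{k^2+h^2}\Big),
\label{main1}
\end{equation}
where, for each doublet,
\begin{equation}
w_c^\parallel=\frac{s_\parallel^2}{4Nh_c^2S},\qquad
w_c^\perp=\frac{s_\perp^2}{4Nh_c^2S},\qquad X_c=s_\parallel\tau .
\label{w}
\end{equation}
Under condition (\ref{cond}), Eq.~(\ref{main1}) holds for {\it all} $h\ge0$ and {\it all} $\tau>0$. Without that condition it still holds for bounded $v\tau$, since $|Z|\le Cv^3\tau\lambda$ in any case.

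Away from the fields (\ref{fields}) the deficit thus stays of order $v^2/(k^2+h^2)$ at all delays. At a crossing field it grows as $\ln k\tau$ until $v\tau\sim1$. The growth then stops, and the weight relaxes with damped oscillations to $2/3$ of its initial value. Neither the cutoff nor the relaxation is contained in Eq.~(\ref{parshin}).

\subsection{Average Level}

For the average level we can also find the nonlogarithmic term. Fix $h_0>0$, and let $h\ge h_0$ differ from all $h_c$. Condition (\ref{cond}) is not needed. For each doublet let $m_1$ be the squared sine of the angle between ${\bf Y}+{\bf s}/2$ and ${\bf Y}-{\bf s}/2$. Its part quadratic in ${\bf s}$ is $m_0=|{\bf s}\times{\bf Y}|^2/Y^4$. We compare $1-\overline P-f_0$ with $N^{-1}\sum(m_1-m_0)$.

Consider first directions for which ${\bf h}$ is farther than $\sqrt v$ from every crossing. By Eq.~(\ref{gapped}), $1-\overline P-f_0$ is $O(v^3/Y^3)$ inside the balls and $O(v^3)$ outside them. Its integral is $O(v^{5/2})$. The same bound holds for the integral of $m_1-m_0=O(v^3/Y^3)$ over any part of the plane $\Sigma$ on which $Y\ge c\sqrt v$.

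Now let $|{\bf h}-{\bf h}_c|\le\sqrt v$. For $Y\ge\Lambda v$, Eqs.~(\ref{d}) and the cross-product formula for $\sin\Theta$ give $\sin\Theta=\sqrt{m_1}+O(v)$. For $Y\le\Lambda v$, the remainder in Eq.~(\ref{d}) turns ${\bf d}_\pm$ through an angle $O(v^2/r_\pm)$, where $r_\pm=|{\bf Y}\pm{\bf s}/2|$. Together with Eqs.~(\ref{pairs}) and (\ref{bounds}) this yields
\begin{equation}
1-\overline P=\frac1N\sum\Big[m_1+O\Big(\frac{v^2}{r_+}+\frac{v^2}{r_-}\Big)\Big],\qquad
f_0=\frac1N\sum\Big[m_0+O\Big(\frac{v^2}{Y}\Big)\Big].
\label{inner}
\end{equation}
The second relation follows from the first on replacing $V$ by $tV$, dividing by $t^2$ and letting $t\to0$. Over a region of size $\sqrt v$ these errors integrate to $O(v^{5/2})$, and so does the correction to the measure. This gives the second main result:
\begin{equation}
\overline D(h)=\frac{16}{N}\Big\langle\sum_{n<m}|b_{nm}|^2\Big\rangle
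+\sum_c\frac{K_c}{4Nh_c^2S_c}+O\big[(v/k)^{5/2}\big],\qquad
K=\frac1\pi\int_\Sigma(m_1-m_0)\,d^2y .
\label{main2}
\end{equation}

The integral $K$ is elementary. By the law of cosines,
\begin{equation}
4m_1=\frac{2s^2+2{\bf Y}\cdot{\bf s}}{r_+^2}+\frac{2s^2-2{\bf Y}\cdot{\bf s}}{r_-^2}
-\frac{s^4}{r_+^2r_-^2}.
\end{equation}
We integrate over a large disc and omit terms independent of $\zeta$. Put $\zeta_\pm=\zeta\pm s_\perp/2$. After shifting the origin to the minimum of $r_\pm$, the first two terms together give
$-2\pi\sum_\pm(s^2+s_\perp^2\pm2\zeta s_\perp)\ln|\zeta_\pm|$. For the third, a Feynman parameter gives
\begin{equation}
\int\frac{d^2y}{r_+^2r_-^2}
=\int_0^1\frac{\pi\,dt}{t(1-t)s_\parallel^2+t\zeta_+^2+(1-t)\zeta_-^2}
=\frac{2\pi}{sR}\ln\left|\frac{R+s}{R-s}\right|,\qquad R=\sqrt{s_\parallel^2+4\zeta^2}.
\end{equation}
The integral of $m_0$ is $-\pi(s^2+s_\perp^2)\ln|\zeta|$. The omitted constant is fixed by the fact that $K\to0$ as $|\zeta|\to\infty$. Hence
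\begin{equation}
K=s_\perp^2-\frac{s^2+s_\perp^2}{2}\ln\left|\frac{\zeta_+\zeta_-}{\zeta^2}\right|
-\zeta s_\perp\ln\left|\frac{\zeta_+}{\zeta_-}\right|
-\frac{s^3}{2R}\ln\left|\frac{R+s}{R-s}\right| .
\label{K}
\end{equation}
For $s_\perp\ne0$ the apparent singularities at $\zeta_\pm=0$ cancel.

The error $O(v^2/Y)$ in Eq.~(\ref{inner}) is integrable uniformly in $h$. Near a crossing field, therefore, the first term of Eq.~(\ref{main2}) equals
\begin{equation}
\langle f_0\rangle=\sum_c(w_c^\parallel+2w_c^\perp)\ln\frac{k}{|h-h_c|}+\frac{v^2}{k^2}\,B(h).
\label{div}
\end{equation}
Here the sum is over the doublets belonging to this field, and $B$ is a bounded continuous function that depends on $V$ only through $V/v$. Equation~(\ref{div}) displays the divergence of perturbation theory. The terms $K_c$ cancel it exactly, and the error in Eq.~(\ref{main2}) remains uniform as $h\to h_c$.

\section{ECHO DIPS IN A MAGNETIC FIELD}

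In this section we apply the results to a molecule that turns through a small angle $\theta_0$ about a unit axis ${\bf e}$ when it tunnels. To first order in the angle,
\begin{equation}
V=\frac{i\theta}{2}\,[Q,\,{\bf e}\cdot{\bf J}],\qquad \theta=\theta_0\,\frac{|\Delta|}{E}.
\label{rot}
\end{equation}
Substitute $Q={\cal H}_0+{\bf h}_c\cdot{\bf J}$. A commutator with ${\cal H}_0$ has zero projection on a doublet, so $V$ acts there as $\frac12\theta\,({\bf e}\times{\bf h}_c)\cdot{\bf J}$. Thus ${\bf s}=-\theta\,G({\bf e}\times{\bf h}_c)$ lies in $\Sigma$. We have $s_\perp=0$, condition (\ref{cond}) holds for every axis, and we may write $w_c$ for $w_c^\parallel$.

Equations~(\ref{main2}) and (\ref{K}) reduce to
\begin{equation}
\overline D(h)=\frac{16}{N}\Big\langle\sum_{n<m}|b_{nm}|^2\Big\rangle
-\sum_c w_c\,\frac{{\rm arsinh}(1/|z_c|)}{\sqrt{1+z_c^2}}+O(\theta^{5/2}),
\qquad z_c=\frac{2\zeta_c}{s_c}.
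\label{rotavg}
\end{equation}
Let $h_*$ be a nonzero field (\ref{fields}), and let $\sum'$ denote the sum over the doublets with $h_c=h_*$. By Eq.~(\ref{div}) the depth of the dip is $\overline D(h_*)=\sum'w_c\ln(1/\theta)+O(\theta^2)$. For $h-h_*=O(\theta k)$ its shape is
\begin{equation}
\overline D(h)-\overline D(h_*)={\sum}'w_c\,\Phi(z_c)+o(\theta^2),\qquad
\Phi(z)=\ln\frac{2}{|z|}-\frac{{\rm arsinh}(1/|z|)}{\sqrt{1+z^2}} .
\label{shape}
\end{equation}

The function $\Phi$ is even and vanishes at $z=0$. For $z>0$,
\begin{equation}
\Phi'(z)=\frac{z}{1+z^2}\left[\frac{{\rm arsinh}(1/z)}{\sqrt{1+z^2}}-1\right],
\end{equation}
and the bracket decreases from $+\infty$ to $-1$. So $\Phi$ rises to a single maximum, $\Phi\approx0.10$ at $z\approx0.66$, and then falls logarithmically. The bottom of each dip of the echo is therefore split by a small central peak.

\subsection{Deuterons}
\label{deut}

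We begin with the simplest example, $J=1$ in an axial gradient, $Q=kJ_1^2$. In the eigenbasis of $J_1$ the matrix ${\cal H}_0$ is tridiagonal, and it is irreducible unless ${\bf h}$ is along the axis. The only crossings in a nonzero field are thus ${\bf h}_c=(\pm k,0,0)$, between $m=0$ and $m=\pm1$. For them $G={\rm diag}(1,\sqrt2,\sqrt2)$. This matrix is invertible, so all our estimates apply for $h\ge h_0$.

Let $\theta_\perp=\theta\,|{\bf e}\times{\bf n}_c|$. Then $S=2$, $\zeta=h-k$ and $s=\sqrt2\,\theta_\perp k$. Adding the two crossings, we find
\begin{equation}
D(h,\tau)=\frac{\theta_\perp^2}{6}
\left[1+\frac{{\cal J}_1(\sqrt2\,\theta_\perp k\tau)}{\sqrt2\,\theta_\perp k\tau}\right]
\ln_+\frac{k}{\max(|h-k|,\,\theta_\perp k,\,1/\tau)}+O(\theta_\perp^2).
\end{equation}
By Eq.~(\ref{shape}) the two minima of the average echo lie at $h\approx k(1\pm0.47\,\theta_\perp)$. For $k/2\pi=150$~kHz, the splitting quoted for deuterated glycerol in Ref.~\cite{SP}, the dip is centered near $23$~mT. Its position does not depend on the delay, unlike that of the oscillations governed by the product $H\tau$.

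\subsection{Arbitrary Spin}

We return to a nonaxial gradient and average the weights over the direction of ${\bf e}$. The plane perpendicular to ${\bf n}_c=(n_1,n_2,0)$ is spanned by $(-n_2,n_1,0)$ and $(0,0,1)$. By Eq.~(\ref{G}) their images under $G$ are orthogonal. If $G_t$ and $G_3$ are the lengths of the images, then $S=G_tG_3$ and the mean of $s^2$ is $\theta^2h_c^2(G_t^2+G_3^2)/3$. Therefore
\begin{equation}
\langle w_c\rangle_{\bf e}=\frac{\theta^2}{12N}\Big(\rho_c+\frac1{\rho_c}\Big)\ \ge\ \frac{\theta^2}{6N},
\qquad
\rho_c^2=\frac{G_t^2}{G_3^2}=n_1^2\,\frac{\cos^2\phi}{\cos^2\chi}+n_2^2\,\frac{\sin^2\phi}{\sin^2\chi}.
\label{weights}
\end{equation}
Each doublet contributes at least $\theta^2/6N$, whatever the quadrupole constant and the asymmetry. For small $\theta$ the average echo thus has a dip at {\it every} nonzero field (\ref{fields}), and its field dependence is not monotonic for any $J\ge1$.

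For $\alpha=\beta=J-\frac12$ the Wigner block is the single number $\cos^{2J}\phi$, so $\rho_c=\cos^{1-2J}\phi$. This point and the opposite one give a dip at $h=(2J-1)k\cos\phi$ with weight
\begin{equation}
\frac{\theta^2}{6N}\big(\cos^{2J-1}\phi+\cos^{1-2J}\phi\big).
\end{equation}
The points $\alpha=-\beta=\pm(J-\frac12)$ give the same result with $\cos\phi$ replaced by $\sin\phi$. For $J=1$ there are no other dips. For $J=3/2$ there is one more, at $h=k$, coming from four equivalent points. At $\alpha=1$, $\beta=0$ we have $\cos^2\chi=\cos^4\phi\,(1+2\sin^2\phi)$, which gives $\rho_c=2/\sqrt{3+\sin^22\phi}$.

\subsection{Many Nuclei}

Let a TLS carry $M$ noninteracting nuclei with the same $J$, $k$, $\phi$ and $\theta$. Suppose that their principal axes and their rotation axes are all independent and isotropic. The trace (\ref{trace}) and its average then factorize, and the echo equals $(1-\langle D\rangle_{\bf e})^M$.

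Take $\theta$ small with $M\theta^2$ bounded, and define $\Gamma=M\sum'\langle w_c\rangle_{\bf e}$ for a dip at $h_*$. Since $MD^2=O(\theta^2\ln^2\theta)$, the echo is $\exp[-M\langle D\rangle_{\bf e}+o(1)]$. For $1\le k\tau\le\theta^{-1+\epsilon}$, with any fixed $\epsilon>0$, the product $X_c^2\ln k\tau$ is bounded. We may then replace $1+{\cal J}_1(X_c)/X_c$ by $3/2$ in Eq.~(\ref{main1}). Treating the average level in the same way with Eqs.~(\ref{div}) and (\ref{rotavg}), we find
\begin{equation}
\langle P\rangle\big|_{h=h_*}\asymp(k\tau)^{-3\Gamma/2},\qquad
\langle\overline P\rangle\asymp\big[\max(|h-h_*|/k,\ \theta)\big]^{\Gamma}\quad\mbox{near }h_* .
\end{equation}
Here $\asymp$ means that the ratio of the two sides lies between positive constants. At any fixed field away from the crossings the echo remains bounded below for all delays. At a crossing it decays as a power of the delay. By Eq.~(\ref{weights}), $\Gamma$ is at least $M\theta^2/6N$ times the number of doublets belonging to that field.

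\section{FINAL REMARKS}

We close with the limits of these results. They are derived within the model (\ref{model}), (\ref{trace}), which leaves out TLS relaxation, the finite length of the pulses and magnetic interactions between nuclei. We still need $v\ll k$. We no longer need $v\ll|\varepsilon_{nm}|$, which fails in an isotropic sample at each crossing field, or $v\tau\ll1$. The error constants are not claimed to be uniform in $J$ or in the axial limit.

Equation~(\ref{main1}) fixes the logarithmic part of the echo. For moderate rotation angles the logarithm is not large, and the remainder can be comparable with it. For the average level, Eq.~(\ref{main2}) includes this nonlogarithmic part. Since the errors are uniform, both formulas may be averaged over $\Delta/E$.

Finally, we have taken $k$ and $\eta$ to be sharp. A distribution of these parameters broadens each dip by the corresponding spread of $h_c$, and a broad distribution erases it. The dips should therefore be sought in molecular glasses, where chemical bonds fix the field gradient, and in crystals with tunneling impurities. There, by Eqs.~(\ref{fields}) and (\ref{weights}), their positions measure the quadrupole constant and its asymmetry, and their weights measure the product $M\theta^2$.

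\begin{thebibliography}{99}
\bibitem{LESH} S. Ludwig, C. Enss, P. Strehlow, and S. Hunklinger, Phys. Rev. Lett. {\bf 88}, 075501 (2002).
\bibitem{WFE} A. W\"urger, A. Fleischmann, and C. Enss, Phys. Rev. Lett. {\bf 89}, 237601 (2002).
\bibitem{W} A. W\"urger, J. Low Temp. Phys. {\bf 137}, 143 (2004).
\bibitem{NFHE} P. Nagel, A. Fleischmann, S. Hunklinger, and C. Enss, Phys. Rev. Lett. {\bf 92}, 245511 (2004).
\bibitem{P} D. A. Parshin, J. Low Temp. Phys. {\bf 137}, 233 (2004); arXiv:cond-mat/0405058.
\bibitem{SP} A. V. Shumilin and D. A. Parshin, {\it Effect of a magnetic field on the dipole echo in glasses with nuclear quadrupole moments}, arXiv:0911.4056.
\bibitem{KG} E. Ke\c{c}ecio\u{g}lu and A. Garg, Phys. Rev. B {\bf 63}, 064422 (2001); arXiv:cond-mat/0003319.
\bibitem{B} P. Bruno, Phys. Rev. Lett. {\bf 96}, 117208 (2006); arXiv:quant-ph/0511186.
\bibitem{GT} S. Ghassemi Tabrizi, {\it Hidden symmetry at the diabolical points of a biaxial spin}, arXiv:2607.26308.
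\bibitem{A} C. A. S. Almeida, {\it Codimension-controlled universality of quantum Fisher information singularities at topological band-touching defects}, arXiv:2604.01515.
\bibitem{M} W. B. Mims, Phys. Rev. B {\bf 5}, 2409 (1972).
\bibitem{St} E. M. Stein, {\it Harmonic Analysis} (Princeton University Press, Princeton, 1993), Chap.~VIII, Sec.~1.2.
\end{thebibliography}

\end{document}
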